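\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\Sec}[1]{Sec.~\ref{#1}}
\newcommand{\Eq}[1]{Eq.~(\ref{#1})}
\newcommand{\Thrm}[1]{Theorem~\ref{#1}}
\newcommand{\Lem}[1]{Lemma~\ref{#1}}
\newcommand{\Reference}[1]{Ref.~\cite{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\hK}{\widehat{\mathcal{K}}}
\newcommand{\hS}{\widehat{\mathcal{S}}}
\newcommand{\hN}{\widehat{\mathcal{N}}}

\title{Facet Demixing: Extracting Multiple Jet Flavors\\ at the Optimal Rate without Anchor Regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
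\maketitle

\begin{abstract}
Simplex demixing defines multiple jet flavors from unlabeled collider data through the vertices of a classifier's output distribution.
Its guarantee requires infinite statistics, an ideal classifier, and a pure anchor region for every flavor.
Recent finite-sample bounds still rely on nearly pure regions, which become scarce as the number of flavors $T$ grows.
We introduce ``facet demixing'', which can instead use regions where a single flavor is absent.
Given $n$ held-out jets and a classifier with excess loss $\cE$, we prove that it finds $T$ and recovers the flavors with error $O\big([(\cE+n^{-1}\ln n)/\sigma^2]^{1/(2+\gamma)}\big)$, with no need for anchor regions.
Here, $\sigma$ is the smallest singular value of the fraction matrix, and $\gamma$ describes how the jets thin out near the facets of the simplex.
A lower bound shows that this rate is optimal up to the logarithm whenever $\cE\geq 1/n$.
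In a solvable model where the jets fill the simplex uniformly and $\cE=O(1/n)$, the error is $(\ln n/n)^{1/3}$ for every $T$, whereas counting jets in anchor regions cannot beat $n^{-1/(T+1)}$.
All of our results are analytic.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Jets at the Large Hadron Collider (LHC) originate from quarks and gluons, but detectors record only the hadrons that these partons leave behind.
A flavor label taken from an event generator is therefore not a property of the measured jet~\cite{Gras}.
The operational definition of \Reference{Operational}, built on classification without labels~\cite{CWoLa} and jet topics~\cite{Topics}, avoids such labels by identifying ``quark'' and ``gluon'' with the most separable distributions underlying two jet samples.
It has been applied to CMS Open Data~\cite{OpenData}.

De la Fuente and Thaler recently extended this definition to $T$ flavors (or topics) in $M\geq T$ mixtures~\cite{Simplex}.
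They proved that the outputs of an ideal $M$-category classifier have a simplex as their convex hull, whose vertices determine the mixing fractions.
The same geometry was found concurrently in \Reference{MultiCWoLa}, and a closely related identification appears in \Reference{Roberts}.
These results are asymptotic, and they assume that each topic has an \emph{anchor region} where every other topic vanishes.
That is a demanding requirement with seven light flavors.
In the dijet study of \Reference{Simplex}, the anti-up and anti-down anchors were poorly resolved even with high-luminosity statistics, and $T$ was supplied by hand.

The closest finite-sample result is due to de Juan, Mazuelas, Zhu, and Scott~\cite{deJuan}, who treat $M=T$ with a diagonally dominant fraction matrix.
They estimate each vertex by counting labels in a region of high purity.
If regions with impurity $\eps$ have acceptance $\eps^k$, their error scales as $n^{-1/(2+k)}$, and without anchors it has a bias that does not vanish.
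Because such a region must reject $T-1$ flavors at once, $k$ can be expected to grow with $T$.

In this paper, we show that the problem is not limited by the statistics of anchor regions.
A simplex is also determined by its facets, and a jet lies near a facet as soon as \emph{one} flavor is disfavored.
We turn this observation into a procedure, \emph{facet demixing}, with three guarantees:
\begin{itemize}
\item It recovers $T$, the topics, and the fractions from a finite sample and an imperfect classifier, under a condition that is strictly weaker than the existence of anchors for $T\geq3$ (\Thrm{thm:main}).
\item Its rate is minimax optimal, up to a logarithm, in the sample size, the classifier error, and the conditioning of the mixtures (\Thrm{thm:lower}).
\item Even when nearly pure regions exist, it can be polynomially faster than vertex-based estimators. In a seven-flavor model, the exponent of $n$ improves from $1/8$ to $1/3$ (\Sec{sec:toy}).
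\end{itemize}

Several of our ingredients come from outside collider physics.
On finite feature spaces, anchors can be replaced by a ``sufficiently scattered'' condition combined with a volume criterion~\cite{Lin,AnchorFree}.
Our asymptotic criterion is that of Huang, Fu, and Sidiropoulos~\cite{AnchorFree}, and our scattering condition is a probabilistic form of the one in Refs.~\cite{Lin,Barbarino}.
Facets are used for matrix factorization in Refs.~\cite{GeZou,Abdolali}.
Error bounds for volume methods are known for word counts~\cite{Chen}, for directly observed points in a simplex~\cite{LiGuoZeng}, and for bounded noise~\cite{Barbarino}, where the general bound scales as the square root of the noise.
On continuous feature spaces, \Reference{VolMin} proves anchor-free consistency for $M=T$, the \textsc{Demix} algorithm~\cite{Demix} is consistent under joint irreducibility, and \Reference{Kanamori} relies instead on independence between features.
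Testing positivity uniformly over regions is the standard route to rates for two mixtures~\cite{BLS,Scott,Garg}.
What is new here is a finite-sample theory for continuous features whose rate is set by the facets, together with the matching lower bound.
We know of no earlier minimax rate for this problem with $T>2$.

We proceed as follows.
In \Sec{sec:review}, we review simplex demixing and restate it in terms of positivity.
In \Sec{sec:facet}, we define facet demixing and prove the upper and lower bounds.
We compare facets with vertices in a solvable model in \Sec{sec:toy}, discuss the path to collider data in \Sec{sec:physics}, and conclude in \Sec{sec:conclusions}.

\section{Reviewing simplex demixing}
\label{sec:review}

\subsection{Review of the mixture model and anchor regions}

We write $P_m$ for the $M$ mixtures and $p_t$ for the $T\geq2$ topics, all of which are probability densities on an arbitrary feature space.
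They are related by:
\begin{equation}
\label{eq:model}
P_m(x)=\sum_{t=1}^T F_{mt}\,p_t(x),\qquad F_{mt}\geq0,\qquad \sum_{t=1}^T F_{mt}=1.
\end{equation}
As in \Reference{Simplex}, we assume that $F$ has full column rank, and we call its smallest singular value $\sigma>0$.
Throughout, $\|\cdot\|$ is the Euclidean norm for vectors and the operator norm for matrices, $e_t$ are the unit vectors, and $\one$ is a vector of ones.
The rows of $F$ have norm at most one, so $\|F\|\leq\sqrt M$.

Two classifiers will be important:
\begin{equation}
c_m(x)=\frac{P_m(x)}{M\mu(x)},\quad \mu\equiv\frac1M\sum_m P_m,
\qquad\qquad
u_t(x)=\frac{p_t(x)}{q(x)},\quad q\equiv\sum_t p_t.
\end{equation}
The first is the ideal classifier of the mixtures.
The second is the ideal supervised classifier of the topics, which is unobservable and takes values in the probability simplex $\Delta\subset\R^T$.
Note that $P_m\leq q$ and $\mu\leq q$, and that $\mu>0$ wherever $q>0$.
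For a region $H$, we write $P(H)\in\R^M$ for the vector of mixture efficiencies and $q(H)$ for the sum of the topic efficiencies.

Theorem 1 of \Reference{Simplex} assumes that each topic has a region $X_t$ with $p_t(X_t)>0$ on which $u(x)=e_t$.
The convex hull of $c(x)$ is then the simplex with vertices $(V_t)_m=F_{mt}/\sum_{m'}F_{m't}$, and these vertices determine $F$.

\subsection{Geometric interpretation through positivity}

There is a dual way to state this result.
For $w\in\R^M$, the subtracted distribution $\sum_m w_mP_m$ equals $\sum_t a_tp_t$, where $a=F^\top w$.
It is normalized if $w\cdot\one=1$, or equivalently $a\cdot\one=1$.
It is nonnegative if $a\cdot u(x)\geq0$ almost everywhere.

Let $\mathcal K$ be the set of all probability densities in the linear span of the mixtures.
This is a compact convex set of finite dimension.
With anchors, positivity forces $a_t\geq0$, so $\mathcal K$ is a simplex whose corners are the topics.
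In general, we adopt the criterion of \Reference{AnchorFree}:
\begin{quote}
\emph{The operational topics are the corners of a simplex of largest volume inside $\mathcal K$.}
\end{quote}
Such a simplex always exists, and ratios of volumes do not depend on the choice of basis.
For two distinct mixtures, $\mathcal K$ is a segment whose endpoints are the quark and gluon topics of \Reference{Operational}.

An extraction of the topics is thus a $T\times M$ matrix $W$ of subtraction weights.
The rows of $WF$ express the extracted topics in terms of the true ones, just like the quasi-probabilities $\widehat p(c|t)$ of \Reference{Simplex}.
We measure the error by:
\begin{equation}
d(W,F)=\min_{\text{permutations }\pi}\ \max_t\ \big\|(WF)_t-e_{\pi(t)}\big\|.
\end{equation}
Each $\sum_mW_{tm}P_m$ is within $\sqrt T\,d(W,F)$ of a true topic in $L^1$, so this one number controls the distribution of every jet observable.

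\section{Introducing facet demixing}
\label{sec:facet}

We first explain heuristically why facets are easier to measure than vertices.
We then state the condition that replaces anchors, define the procedure, and prove its guarantees.

\subsection{Intuition for demixing with three topics}

Suppose that $u(x)$ fills a triangle uniformly.
A fraction $\eps^2$ of the jets lie within $\eps$ of a corner, so counting them locates the corner with bias $\eps$ and noise $1/\sqrt{n\eps^2}$.
The best compromise is $\eps\sim n^{-1/4}$.
A much larger fraction $\eps$ lie within $\eps$ of an edge, and the same compromise locates the edge to $n^{-1/3}$.
Intersecting the edges then gives the corners more precisely than measuring them directly.
The advantage grows with $T$, since a corner holds a fraction $\eps^{T-1}$ of the jets while a facet still holds a fraction $\eps$.
Moreover, the edges survive if the tips of the triangle are cut off altogether.

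\subsection{Replacing anchor regions with scattering}

Let $o=\one/T$ be the center of $\Delta$.
For $r>1/\sqrt{T-1}$ and $0\leq\eps\leq1/2$, define:
\begin{equation}
C_r=\{v\in\Delta:\|v\|\leq r\},\qquad C_{r,\eps}=(1-\eps)\,C_r+\eps\,o.
\end{equation}
As $r$ decreases to $1/\sqrt{T-1}$, the set $C_r$ shrinks to the ball inscribed in $\Delta$.
For slightly larger $r$, it meets each facet in a small central patch and, for $T\geq3$, stays away from the corners.
For $r=2$, it is the whole simplex.
We quantify how well the jets surround $C_{r,\eps}$ by the halfspace depth~\cite{Tukey}:
\begin{equation}
\label{eq:depth}
b(r,\eps)=\inf_{v\in C_{r,\eps}}\ \inf_{a\in\R^T}\ q\big(\{x: a\cdot u(x)\leq a\cdot v\}\big).
\end{equation}
We call the topics \emph{scattered} if there is an $r$ with $b(r,\eps)>0$ for all $\eps>0$.
This is a property of the topics alone, independent of how rare they are in the mixtures.

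Anchors imply scattering, because:
\begin{equation}
\label{eq:anchor_depth}
b(2,\eps)\geq\min_t\,q\big(\{x:u_t(x)\geq1-\eps/T\}\big)\geq\min_t\,p_t(X_t).
\end{equation}
To see the first inequality, let $a_t$ be the smallest entry of $a$, and let $\omega$ be the range of its entries.
Every $v\in C_{2,\eps}$ has all entries at least $\eps/T$, so $a\cdot v\geq a_t+\eps\omega/T$.
Every jet with $u_t\geq1-\eps/T$ has $a\cdot u\leq a_t+\eps\omega/T$.

The geometric input to our proofs is that the largest simplex is stable, with an error \emph{linear} in the violation of positivity.
Define the margin:
\begin{equation}
g=\min\{1-\theta,\tfrac12\},\qquad \theta=\frac{r}{\sqrt{Tr^2-1}}<1.
\end{equation}

\begin{lemma}
\label{lem:rigid}
Let $0\leq s\leq g/(8T^2)$, and let $A$ be a $T\times T$ matrix with $|\det A|\geq1$.
Suppose that each row $a$ obeys $a\cdot\one=1$ and $a\cdot v\geq-s$ for all $v\in C_r$.
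Then the rows of $A$ are within $2T^2s/g$ of distinct unit vectors $e_t$.
\end{lemma}

\begin{proof}
The shifted row $\tilde a=(a+s\one)/(1+Ts)$ sums to one and obeys $\tilde a\cdot v\geq0$ on $C_r$.
We first describe the set of such vectors, following \Reference{Barbarino}.
In the plane of vectors that sum to one, $\tilde a\cdot v=1/T+(\tilde a-o)\cdot(v-o)$, so this set is a rescaled and reflected polar of $C_r$ about $o$.
Under this duality, $\Delta$ maps to itself.
The ball $\|v\|\leq r$, of radius $(r^2-1/T)^{1/2}$ about $o$, maps to the ball of radius $T^{-1}(r^2-1/T)^{-1/2}$, which is $\|y\|\leq\theta$.
The polar of an intersection is the convex hull of the polars, so:
\begin{equation}
\tilde a=\beta+\beta_0\,y,\qquad \beta_t,\beta_0\geq0,\qquad \beta\cdot\one=1-\beta_0,\qquad \|y\|\leq\theta.
\end{equation}
Let $D=1-\max_t\beta_t\geq\beta_0$.
Then $\tilde a$ is within $2D$ of some $e_t$, and:
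\begin{equation}
\|\tilde a\|\leq\sqrt{(1-D)(1-\beta_0)}+\theta\beta_0\leq1-\tfrac12D+(\theta-\tfrac12)\beta_0\leq1-gD.
\end{equation}

The matrix $\tilde A$ of shifted rows satisfies $A=\tilde A\,[(1+Ts)I-s\one\one^\top]$.
Hence $|\det\tilde A|\geq(1+Ts)^{-(T-1)}\geq1-T(T-1)s$.
All rows of $\tilde A$ have norm at most one, so Hadamard's inequality gives $|\det\tilde A|\leq\|\tilde a\|$ for each row.
It follows that $D\leq T(T-1)s/g\leq1/8$.
If two rows were within $1/4$ of the same $e_t$, subtracting one from the other would give $|\det\tilde A|\leq1/2$, a contradiction.
Finally, $\|a-\tilde a\|=Ts\|\tilde a-o\|\leq Ts$, and $2D+Ts\leq2T^2s/g$.
\end{proof}

Setting $s=0$ carries the identifiability result of \Reference{AnchorFree} over to arbitrary feature spaces.

\begin{theorem}
\label{thm:asymptotic}
If the topics are scattered, they are the corners of the unique largest simplex in $\mathcal K$.
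The mixtures therefore determine $T$, $p_t$, and $F$ up to a permutation of the topics.
\end{theorem}

\begin{proof}
If $\sum_ta_tp_t\geq0$, then positive depth forces $a\cdot v\geq0$ on every $C_{r,\eps}$ with $\eps>0$, and hence on $C_r$.
Applying this to $\pm a$ shows that the topics are linearly independent.
Since $F$ has full column rank, they are a basis for the span of the mixtures.
In this basis, a simplex with corners given by the rows of $A$ has volume proportional to $|\det A|$, and the true topics have $A=I$.
By \Lem{lem:rigid}, any simplex in $\mathcal K$ that is at least as large has the same corners.
\end{proof}

\subsection{Three-step extraction procedure}
\label{sec:procedure}

We now leave the asymptotic limit.
Let $\hat c(x)$ be any classifier of the mixtures, trained on separate data and then frozen.
Its quality enters only through:
\begin{equation}
\cE=\int dx\,\mu(x)\,\|\hat c(x)-c(x)\|^2.
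\end{equation}
By Pinsker's inequality, $\cE$ is at most the excess cross entropy per jet.
We hold out $n$ independent jets $(m_i,x_i)$, with $m_i$ uniform on $\{1,\dots,M\}$ and $x_i\sim P_{m_i}$.

A \emph{linear cut} is a region $H=\{x:h\cdot\hat c(x)\leq0\}$ with $h\in\R^M$.
For a failure probability $\delta\in(0,1)$, we define the measured efficiencies and their tolerance as:
\begin{gather}
\widehat P_m(H)=\frac Mn\,\#\{i:m_i=m,\ x_i\in H\},\qquad
\widehat R(H)=\Big(\Lambda\sum_m\widehat P_m(H)\Big)^{1/2}+\sqrt M\,\Lambda,\\
\Lambda=\frac{4M}{n}\Big[M\ln(2n+1)+\ln\frac{8M}{\delta}\Big].
\end{gather}
The procedure has three steps:
\begin{itemize}
\item \textbf{Step one -- Test:}
Keep the subtractions that are not significantly negative on any linear cut:
\begin{equation}
\label{eq:Khat}
\hK=\big\{w\in\R^M:\ w\cdot\widehat P(H)\geq-\|w\|\,\widehat R(H)\ \text{ for all linear cuts }H\big\}.
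\end{equation}
Only finitely many of these constraints are distinct.

\item \textbf{Step two -- Count:}
Choose a linear subspace $\hN\subseteq\hK$ of largest dimension.
It consists of subtractions that are compatible with zero.
Set $\hS=\hN^\perp$ and $\widehat T=\dim\hS$.

\item \textbf{Step three -- Expand:}
Among $\widehat T\times M$ matrices whose rows lie in $\hK\cap\hS$ and sum to one, choose $\widehat W$ to maximize $\det(WW^\top)$.
The estimated fractions are the pseudoinverse $\widehat F=\widehat W^+$.
\end{itemize}
If no maximizer exists, the output is arbitrary.
The only free parameter is $\delta$.
In particular, the procedure does not know $T$, $\sigma$, $\cE$, or the depth.

\subsection{Demixing with finite samples}

The combined effect of statistics and imperfect training is captured by:
\begin{equation}
\label{eq:eta}
\eta=\frac{3MT\sqrt{\cE}+4\sqrt{M\Lambda}}{\sigma\sqrt{b(r,\eps)}}.
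\end{equation}

\begin{theorem}
\label{thm:main}
Under the mixture model of \Eq{eq:model}, the following hold with probability at least $1-\delta$.
First, $\widehat T\leq T$, whatever the classifier and the topics.
Second, for every $(r,\eps)$ such that $s\equiv\eps+24\eta\leq g/(8T^3)$, we have $\widehat T=T$ and:
\begin{equation}
\label{eq:main}
d(\widehat W,F)\leq\frac{2T^2}{g}\,s,\qquad\qquad \|\widehat F-F\|\leq\frac{4T^2\sqrt{MT}}{g}\,s,
\end{equation}
where the columns of $\widehat F$ are suitably ordered.
\end{theorem}

The proof uses two lemmas.
The first says that $\widehat R$ is a valid error bar for all cuts at once.

\begin{lemma}
\label{lem:conc}
With probability at least $1-\delta$, every linear cut obeys:
\begin{equation}
\label{eq:good}
\|\widehat P(H)-P(H)\|\leq\widehat R(H)\leq\sqrt{M\Lambda\,q(H)}+2\sqrt M\,\Lambda.
\end{equation}
\end{lemma}

\begin{proof}
We use the relative Vapnik--Chervonenkis inequalities~\cite[Theorem 5.1]{BBL}.
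For a class of sets with shatter coefficient $\mathbb S$, they imply that with probability at least $1-\delta$, the true probability $\pi$ and the empirical frequency $\hat\pi$ of every set in the class obey:
\begin{equation}
(\pi-\hat\pi)^2\leq\frac4n\Big[\ln\mathbb S(2n)+\ln\frac8\delta\Big]\max\{\pi,\hat\pi\}.
\end{equation}
Linear cuts have VC dimension at most $M$, so the sets $\{m\}\times H$ have $\mathbb S(2n)\leq M(2n+1)^M$.
Their probabilities are $P_m(H)/M$, which gives $(\widehat P_m-P_m)^2\leq\Lambda\max\{\widehat P_m,P_m\}$.
Consequently:
\begin{equation}
\big|\widehat P_m^{1/2}-P_m^{1/2}\big|\leq\sqrt\Lambda,\qquad |\widehat P_m-P_m|\leq(\Lambda\widehat P_m)^{1/2}+\Lambda.
\end{equation}
Taking the norm over $m$ of the second relation gives the left inequality in \Eq{eq:good}.
The first relation gives $(\sum_m\widehat P_m)^{1/2}\leq(\sum_mP_m)^{1/2}+\sqrt{M\Lambda}$, and $P_m\leq q$ yields the right inequality.
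\end{proof}

The second lemma is the heart of the argument.
If a subtraction is too negative somewhere on $C_{r,\eps}$, then even an imperfect classifier provides a cut that exposes it.
The cut collects jets from an entire halfspace, so it never has to isolate a single flavor.

\begin{lemma}
\label{lem:key}
Suppose that \Eq{eq:good} holds.
For every $w\in\hK$ and $v\in C_{r,\eps}$, the vector $a=F^\top w$ obeys:
\begin{equation}
a\cdot v\geq-\eta\max\{\|a\|,\sigma\|w\|\}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $a\cdot v=-2\tau<0$, in which case $2\tau\leq\|a\|\leq\sqrt M\|w\|$.
The region $H_0=\{x:a\cdot u(x)\leq-2\tau\}$ has $q_0\equiv q(H_0)\geq b(r,\eps)$ by \Eq{eq:depth}.
Define:
\begin{equation}
h=F(F^\top F)^{-1}(a+\tau\one),\qquad \|h\|\leq\frac{\|a\|+\tau\sqrt T}{\sigma}\leq\frac{T\|a\|}{\sigma}.
\end{equation}
Since $F^\top h=a+\tau\one$, we can compare the two functions:
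\begin{equation}
f\equiv a\cdot u+\tau=\frac{M\mu}{q}\,h\cdot c,\qquad\qquad \hat f\equiv\frac{M\mu}{q}\,h\cdot\hat c.
\end{equation}
Using $\mu\leq q$, their distance is bounded by:
\begin{equation}
\zeta\equiv\Big(\int dx\,q\,(f-\hat f)^2\Big)^{1/2}\leq M\|h\|\sqrt\cE\leq\frac{MT\sqrt\cE}{\sigma}\,\|a\|.
\end{equation}

The linear cut $H=\{x:h\cdot\hat c(x)\leq0\}$ minimizes $\int_Hq\hat f$ over all regions, so in particular $\int_Hq\hat f\leq\int_{H_0}q\hat f$.
Applying the Cauchy--Schwarz inequality on both $H$ and $H_0$, and using $f\leq-\tau$ on $H_0$, we find:
\begin{equation}
\label{eq:upper}
\int_H dx\,qf\leq-\tau q_0+\zeta\sqrt{q_0}+\zeta\sqrt{q(H)}.
\end{equation}
On the other hand, Eqs.~(\ref{eq:Khat}) and (\ref{eq:good}) imply $w\cdot P(H)\geq-2\|w\|\widehat R(H)$.
With $\xi=2\sqrt{M\Lambda}\,\|w\|$, this gives:
\begin{equation}
\label{eq:lower}
\int_H dx\,qf=w\cdot P(H)+\tau q(H)\geq\tau q(H)-\xi\sqrt{q(H)}-4\sqrt M\Lambda\|w\|.
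\end{equation}
We combine Eqs.~(\ref{eq:upper}) and (\ref{eq:lower}), and remove the unknown $q(H)$ by completing the square:
\begin{equation}
\tau q_0-\zeta\sqrt{q_0}\leq\frac{(\zeta+\xi)^2}{4\tau}+4\sqrt M\Lambda\|w\|.
\end{equation}
Now multiply by $4\tau$, and note that $16\tau\sqrt M\Lambda\|w\|\leq2\xi^2$.
The result is:
\begin{equation}
(2\tau\sqrt{q_0}-\zeta)^2\leq\zeta^2+(\zeta+\xi)^2+2\xi^2\leq4(\zeta+\xi)^2.
\end{equation}
Therefore $2\tau\leq(3\zeta+2\xi)/\sqrt{b(r,\eps)}$, which is at most $\eta\max\{\|a\|,\sigma\|w\|\}$.
\end{proof}

\begin{proof}[Proof of \Thrm{thm:main}]
We work on the event of \Lem{lem:conc}, which does not depend on $(r,\eps)$.
On this event, $\hK$ contains every $w$ for which $\sum_mw_mP_m\geq0$.
In particular, it contains the kernel of $F^\top$, so $\widehat T\leq T$.

Now fix $(r,\eps)$ as in the statement, which implies $\eta\leq1/(8T)$.
The ball inscribed in $\Delta$ has radius $1/\sqrt{T(T-1)}$ and lies in $C_r$.
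Hence $C_{r,\eps}$ contains the ball of radius $1/(2T)$ about $o$ in the plane of $\Delta$.
Writing $a=\bar a\one+a_\perp$ with $a_\perp\cdot\one=0$, we obtain:
\begin{equation}
\label{eq:ball}
\min_{v\in C_{r,\eps}}a\cdot v\leq\bar a-\frac{\|a_\perp\|}{2T},\qquad
\max_{v\in C_{r,\eps}}|a\cdot v|\geq|\bar a|+\frac{\|a_\perp\|}{2T}\geq\frac{\|a\|}{2T}.
\end{equation}

\emph{Number of topics.}
For $w\in\hN$, \Lem{lem:key} applies to both $\pm w$.
With \Eq{eq:ball}, it gives $\|a\|\leq2T\eta\max\{\|a\|,\sigma\|w\|\}$, and since $2T\eta<1$, we have $\|a\|\leq2T\eta\sigma\|w\|$.
If $\Pi$ is the orthogonal projector onto $\hS$, this says that:
\begin{equation}
\label{eq:proj}
\|(I-\Pi)F\|\leq2T\eta\sigma\leq\sigma/2.
\end{equation}
Thus $\Pi F$ has rank $T$, and its smallest singular value is at least $\sigma/2$.
It follows that $\widehat T=T$, and that $F^\top$ maps $\hS$ bijectively onto $\R^T$ with $\sigma\|w\|\leq2\|F^\top w\|$.

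\emph{Approximate positivity.}
Let $w\in\hK\cap\hS$ sum to one, so that $\bar a=1/T$.
\Lem{lem:key} gives $a\cdot v\geq-2\eta\|a\|$ on $C_{r,\eps}$.
By \Eq{eq:ball}, $\|a_\perp\|\leq2+4T\eta\|a\|\leq2+\|a\|/2$.
Since $\|a\|\leq1+\|a_\perp\|$, we conclude that $\|a\|\leq6$ and $\|w\|\leq12/\sigma$.
The feasible set in step three is therefore compact.
For $v\in C_r$, we have $(1-\eps)\,a\cdot v+\eps/T\geq-12\eta$, and hence $a\cdot v\geq-s$.

\emph{Topics.}
There is a unique $W_*$ with rows in $\hS$ such that $W_*F=I$.
Its rows produce the true topics, so they sum to one and lie in $\hK$.
For matrices with rows in $\hS$, $\det(WW^\top)$ is a fixed positive multiple of $(\det WF)^2$.
The maximizer therefore exists and obeys $|\det\widehat WF|\geq1$.
Applying \Lem{lem:rigid} to $A=\widehat WF$ gives $d(\widehat W,F)\leq d_*\equiv2T^2s/g$.

\emph{Fractions.}
After ordering the rows, $\|A-I\|\leq\sqrt T\,d_*\leq1/4$, so $\|A^{-1}-I\|\leq\frac43\sqrt T\,d_*$.
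Because $\widehat W^+\widehat W=\Pi$, we have $\widehat F=\Pi FA^{-1}$.
Using \Eq{eq:proj} and $\sigma\leq\|F\|\leq\sqrt M$:
\begin{equation}
\|\widehat F-F\|\leq\tfrac43\sqrt{MT}\,d_*+2T\eta\sqrt M\leq2\sqrt{MT}\,d_*.\qedhere
\end{equation}
\end{proof}

\subsection{Establishing the optimal rate}

\Thrm{thm:main} holds for all $\eps$ simultaneously, so the procedure attains the best balance between the two terms in $s$ without being tuned.
To turn this into a rate, suppose that for some $r$, $b_0>0$, and $\gamma\geq0$:
\begin{equation}
\label{eq:tail}
b(r,\eps)\geq b_0\,\eps^\gamma\qquad\text{for all }0<\eps\leq1/2.
\end{equation}

\begin{corollary}
\label{cor:rate}
Assume \Eq{eq:tail}, take $n\geq2$ and $\delta=1/n$, and define:
\begin{equation}
\eps_n=\left(\frac{\cE+n^{-1}\ln n}{\sigma^2}\right)^{1/(2+\gamma)}.
\end{equation}
There is a constant $K$, depending only on $M$, $T$, $r$, and $b_0$, with the following property.
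If $\eps_n\leq1/K$, then with probability at least $1-1/n$, we have $\widehat T=T$, $d(\widehat W,F)\leq K\eps_n$, and $\|\widehat F-F\|\leq K\eps_n$.
\end{corollary}

\begin{proof}
At $\eps=\eps_n$, \Eq{eq:eta} bounds $\eta$ by a constant times $\eps_n^{(2+\gamma)/2}\eps_n^{-\gamma/2}=\eps_n$.
Now apply \Thrm{thm:main}.
\end{proof}

Under the anchor hypothesis of \Reference{Simplex}, \Eq{eq:anchor_depth} gives $\gamma=0$, and the error is of order $(\cE+n^{-1}\ln n)^{1/2}/\sigma$.
We next show that the exponent cannot be improved for any $\gamma$.

\begin{theorem}
\label{thm:lower}
Fix $M\geq T\geq2$, $r>1/\sqrt{T-1}$, $\gamma\geq0$, $b_0,\sigma\in(0,1/2]$, and $0<\cE_0\leq\sigma^2$.
Consider all models that obey \Eq{eq:tail} and have smallest singular value at least $\sigma$, each paired with any classifier that has $\cE\leq\cE_0$.
For any $n$ and any estimator $W$ based on $(m_i,\hat c(x_i))_{i\leq n}$, there is such a pair for which:
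\begin{equation}
\label{eq:minimax}
d(W,F)\geq\frac1{10}\left(\frac{\cE_0}{T\sigma^2}\right)^{1/(2+\gamma)}
\end{equation}
with probability at least $1/4$.
If $\cE_0=1/n$, the same is true for estimators that also see the raw jets $x_i$.
\end{theorem}

\begin{proof}
We use Le Cam's two-point method~\cite{Tsybakov}.
Let $J(y)=yI+(1-y)\one\one^\top/T$, which obeys $J(y)J(y')=J(yy')$.
Define $z$, $\beta$, and $\rho$ by:
\begin{equation}
(2z)^{2+\gamma}=\frac{\cE_0}{T\sigma^2},\qquad \beta=b_0(2z)^\gamma,\qquad (1+z)\rho=1-\frac{\beta z}{1-\beta}.
\end{equation}
Then $z,\beta\leq1/2$ and $1-2z\leq\rho\leq1$.
The feature space has $2T$ points, $(j,\mathrm A)$ and $(j,\mathrm B)$ for $j=1,\dots,T$.
Let $F^{(0)}$ consist of $J(\sigma)$ followed by $M-T$ uniform rows, and let $F^{(1)}=F^{(0)}J(1+z)$.
Both are valid fraction matrices, with smallest singular values $\sigma$ and $\sigma(1+z)$.
The topics of the two models are:
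\begin{equation}
p^{(0)}_t(j,\mathrm A)=(1-\beta)\,\delta_{tj},\qquad
p^{(1)}_t(j,\mathrm A)=(1-\beta)\,J(\rho)_{tj},\qquad
p^{(0)}_t(j,\mathrm B)=p^{(1)}_t(j,\mathrm B)=\beta\,\delta_{tj}.
\end{equation}

Both models obey \Eq{eq:tail}, since a halfspace that meets a polytope contains one of its corners.
In model 0, the depth is at least one.
In model 1, the B points sit at the corners of $\Delta$ and give depth at least $\beta$, which suffices for $\eps<2z$.
The A points have convex hull $\rho\Delta+(1-\rho)o$ and give depth at least $1-\beta\geq1/2$ for $\eps\geq2z$.

The mixtures of the two models agree for $m>T$.
For $m\leq T$, they differ by:
\begin{equation}
P^{(1)}_m-P^{(0)}_m=\pm\beta\sigma z\,(\delta_{mj}-1/T),
\end{equation}
with the plus sign at $(j,\mathrm B)$ and the minus sign at $(j,\mathrm A)$.
The models therefore share the same $\mu$ and the same joint law of $(m,j)$.
Using $J(\sigma)_{mj}\geq1/(2T)$ and $\sum_{m,j\leq T}(\delta_{mj}-1/T)^2=T-1$, the $\chi^2$ divergence between the laws of $(m,x)$ is:
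\begin{equation}
\chi^2=\frac1M\sum_{m,j\leq T}\frac{\beta\sigma^2z^2(\delta_{mj}-1/T)^2}{(1-\beta)\,J(\sigma)_{mj}}\leq4T\beta\sigma^2z^2\leq\frac{\cE_0}{2}.
\end{equation}
In both models, take $\hat c$ to be the ideal classifier of model 0.
It has $\cE=0$ in model 0 and, because $\mu$ is shared, $\cE\leq\chi^2$ in model 1.
It depends only on $j$, so the data $(m_i,\hat c(x_i))$ have identical laws in the two models.
If $\cE_0=1/n$, Pinsker's inequality bounds the total variation distance between the raw samples by $(n\chi^2/2)^{1/2}\leq1/2$.

Finally, suppose that some $W$ has error at most $d$ in both models.
A row $a$ of $WF^{(0)}$ is within $d$ of some $e_t$.
The corresponding row $aJ(1+z)$ of $WF^{(1)}$ then has $t$-th entry at least $1+z/2-3d/2$.
That entry is also at most $1+d$, so $d\geq z/5$.
The two events $d(W,F^{(i)})<z/5$ are thus disjoint.
Their probabilities under the respective models sum to at most $3/2$, so one of them is at most $3/4$.
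This is \Eq{eq:minimax}.
\end{proof}

Corollary~\ref{cor:rate} and \Thrm{thm:lower} match up to the logarithm whenever $\cE_0\geq1/n$.
Both models in the proof have exact anchors, so assuming that anchors exist would not improve the minimax rate.

\section{Solvable toy study}
\label{sec:toy}

We now make the comparison between facets and vertices rigorous, for $T\geq3$.
Take the feature space to be $\Delta$ itself, let $\nu$ be a permutation-symmetric density on it, and set:
\begin{equation}
\label{eq:toy}
p_t(x)=T\,x_t\,\nu(x),\qquad\text{so that}\qquad q=T\nu,\qquad u(x)=x.
\end{equation}
One can picture $x_t$ as the momentum fraction carried by hadrons characteristic of flavor $t$.
Our main example is the Dirichlet density $\nu\propto\prod_tx_t^{\alpha-1}$ with $\alpha>0$, which is uniform for $\alpha=1$.

\subsection{Demixing with facets}

The following bound applies to any model, not only to \Eq{eq:toy}.

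\begin{proposition}
\label{prop:facet}
Suppose that, for some $r'>1/\sqrt{T-1}$, the distribution of $u(x)$ under $q$ has density at least a positive constant times $\prod_tu_t^{\alpha-1}$ on $C_{r'}$.
Then \Eq{eq:tail} holds with $\gamma=\alpha$.
\end{proposition}

\begin{proof}
Choose $r$ with $1/\sqrt{T-1}<r<\min\{r',1/\sqrt{T-2}\}$.
Any $T-2$ entries of a point in $C_r$ sum to at most $r\sqrt{T-2}$, so the other two sum to at least $\ell=1-r\sqrt{T-2}>0$.
A point $v\in C_{r,\eps}$ therefore has smallest entry at least $\eps/T$ and all other entries at least $\ell/4$.
Thus:
\begin{equation}
\prod_tv_t\geq\frac\eps T\left(\frac\ell4\right)^{T-1}.
\end{equation}

Let $\kappa=\min\{1/2,\,r'/r-1\}$, and let $t_*$ label the largest entry of $v$.
Consider the box of points $v+y$ with $y\cdot\one=0$ and $|y_t|\leq\kappa v_t/T$ for $t\neq t_*$.
On this box, $|y_{t_*}|\leq\kappa/T\leq\kappa v_{t_*}$.
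The box therefore lies in $C_{r'}$, and each entry stays within a factor of two of the corresponding entry of $v$.
Up to constants, its volume is at least $\prod_tv_t$, and the density on it is at least $\prod_tv_t^{\alpha-1}$.
The box is symmetric about $v$, so any halfspace containing $v$ contains half of its volume.
The depth is thus at least a constant times $(\prod_tv_t)^\alpha$, and hence a constant times $\eps^\alpha$.
\end{proof}

With $\cE=O(1/n)$, facet demixing therefore has error $O\big((\ln n/n)^{1/(2+\alpha)}\big)$ for the topics and the fractions, and hence for the vertices $V_t$.
The exponent does not depend on $T$.

The same rate holds if the Dirichlet density is truncated to $\|x\|\leq r'$.
For example, take $T=7$ and $r'=0.45>1/\sqrt6$.
Then even the ideal supervised classifier never assigns more than $45\%$ probability to any flavor.
There are no anchors, the convex hull of the outputs is not a simplex, and the theorems of Refs.~\cite{Simplex,MultiCWoLa} do not apply.
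The bias term of \Reference{deJuan} stays bounded away from zero.
Facet demixing nevertheless recovers all seven topics.

\subsection{Demixing with vertices}

We return to the untruncated model, which has regions of arbitrarily high purity.
Take $M=T$ and $F=J(\sigma)$ with fixed $\sigma\leq1/2$.
Then $\mu=\nu$, $c(x)=J(\sigma)x$, and $V_t=J(\sigma)e_t$.

\begin{proposition}
\label{prop:vertex}
Let $k=\alpha(T-1)$.
There is a constant $c_0>0$, independent of $n$, such that:
\begin{itemize}
\item[(a)] Suppose that $V_t$ is estimated by the label frequencies in any region $X$ chosen independently of the $n$ jets (or by $\one/T$ if no jet falls in $X$).
Then the root-mean-square error is at least $c_0\,n^{-1/(2+k)}$.
\item[(b)] Suppose that $V_t$ is estimated by any point in the convex hull of the exact outputs $c(x_i)$.
Then the error is at least $c_0\,n^{-1/k}$ with probability at least $1/2$.
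\end{itemize}
\end{proposition}

\begin{proof}
Under $\nu$, the variable $1-x_t$ follows a $\mathrm{Beta}(k,\alpha)$ distribution.
Hence $\nu(1-x_t\leq y)\leq Ly^k$ for some constant $L\geq1$.

For (a), let $\beta=\nu(X)$.
At least half of the region has $1-x_t>(\beta/2L)^{1/k}$.
The probability of label $t$ in $X$ thus falls short of $(V_t)_t$ by at least $\frac\sigma2(\beta/2L)^{1/k}$.
This probability lies in $[1/(2T),3/4]$, so with $N\geq1$ jets in $X$, the measured frequency has variance at least a constant times $1/N$.
For $N=0$, the error is a positive constant.
In all cases, the mean squared error given $N$ is at least a constant times $\beta^{2/k}+1/(N+1)$.
By Jensen's inequality, its average is at least a constant times $\beta^{2/k}+1/(n\beta+1)$.
The first term is at least $n^{-2/(2+k)}$ if $\beta\geq n^{-k/(2+k)}$, and otherwise the second is at least half of that.

For (b), a union bound shows that with probability at least $1/2$, every jet has $1-x_t>(2Ln)^{-1/k}$.
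The $t$-th entry of every point in the hull is then below $(V_t)_t$ by at least $\sigma(2Ln)^{-1/k}$.
\end{proof}

Part (a) covers the estimator in Theorem 1 of \Reference{deJuan}, even with an optimally chosen region, and it shows that their rate is sharp for that estimator.
Part (b) covers methods that select or average data points, such as archetypal analysis~\cite{Cutler}.
Neither part covers the edge-regularized network of \Reference{Simplex}, for which no rate is known to us.
For the uniform model, the errors compare as follows:
\begin{center}
\begin{tabular}{lccc}
\hline
Method & General $T$ & $T=7$ & Anchors removed\\
\hline
Counting in a pure region & $\gtrsim n^{-1/(T+1)}$ & $\gtrsim n^{-1/8}$ & biased\\
Hull of exact outputs & $\gtrsim n^{-1/(T-1)}$ & $\gtrsim n^{-1/6}$ & biased\\
Facet demixing, $\cE=O(1/n)$ & $\lesssim(\ln n/n)^{1/3}$ & $\lesssim(\ln n/n)^{1/3}$ & $\lesssim(\ln n/n)^{1/3}$\\
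\hline
\end{tabular}
\end{center}
For seven flavors, reaching accuracy $d$ takes of order $d^{-3}\ln(1/d)$ jets with facets, and at least of order $d^{-8}$ jets by counting in pure regions.

\section{Toward a physics application}
\label{sec:physics}

\subsection{Extracting more topics than mixtures}

Charge conjugation can relax the remaining requirement that $T\leq M$.
Suppose that conjugating all hadrons in a jet maps $p_t$ to $p_{\bar t}$, and let $\Gamma$ be the permutation matrix for $t\leftrightarrow\bar t$.
Conjugate each jet with probability $1/2$, and append the outcome to its label.
This produces $2M$ mixtures, whose fraction matrix is $F$ stacked on $F\Gamma$.
Splitting a vector into its even and odd parts $a_\pm=(a\pm\Gamma a)/2$, we have:
\begin{equation}
\|Fa\|^2+\|F\Gamma a\|^2=2\|Fa_+\|^2+2\|Fa_-\|^2.
\end{equation}
Theorems~\ref{thm:asymptotic} and \ref{thm:main} therefore apply to the doubled system as long as $F$ is injective on the even and odd subspaces separately.
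For the seven light flavors, these have dimensions four and three, so four mixtures can suffice.

\subsection{Future directions}

We have not tested facet demixing on simulated or real jets, and three issues stand between these theorems and a measurement.

First, we have not shown that QCD jets are scattered.
Facets seem natural here, since a leading $\pi^+$ disfavors several flavors without deciding between $u$ and $\bar d$.
Scattering does, however, require each pair of topics to be mutually irreducible.
Indeed, if $p_t\geq\kappa\,p_{t'}$ with $0<\kappa<1$, then $(e_t-\kappa e_{t'})/(1-\kappa)$ gives an element of $\mathcal K$ with norm above one, which the proof of \Lem{lem:rigid} excludes.
A small reducibility factor, like that between quarks and gluons~\cite{Larkoski}, is accommodated by keeping $\eps$ finite in \Thrm{thm:main}, at the price of a bias of order $\eps$.
Two flavors that a detector can barely distinguish remain out of reach.

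Second, our constants are not optimized, and they are too large to give useful error bars at LHC sample sizes.
The optimality we prove concerns the scaling with $n$, $\cE$, and $\sigma$ at fixed $M$ and $T$.
The rate also assumes independent jets, so a tag-and-probe analysis would keep one probe per event.

Third, steps two and three are finite-dimensional but nonconvex optimization problems, and we make no claim about their cost.
A practical version could reuse the network of \Reference{Simplex} for $\hat c$ and generate violated cuts iteratively.

\section{Conclusions}
\label{sec:conclusions}

In this paper, we extended simplex demixing to finite samples, imperfect classifiers, an unknown number of topics, and flavors with no anchor regions.
The procedure searches for the largest simplex of subtracted distributions that pass a positivity test on held-out jets.
We proved that its error is governed by the depth of the jet distribution near the facets of the simplex, and that the resulting rate is optimal up to a logarithm.

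In a solvable model, this removes the dependence of the convergence exponent on the number of flavors, which vertex counting provably cannot do.
The proofs use nothing specific to jets, so they apply equally to label noise and to other demixing problems with continuous features.
For collider analyses, they suggest that a flavor can be measured well even if no sample of it can be made pure.

\begin{thebibliography}{99}

\bibitem{Gras} P.~Gras et al., \emph{Systematics of quark/gluon tagging}, JHEP \textbf{07} (2017) 091 [arXiv:1704.03878].

\bibitem{Operational} P.~T.~Komiske, E.~M.~Metodiev and J.~Thaler, \emph{An operational definition of quark and gluon jets}, JHEP \textbf{11} (2018) 059 [arXiv:1809.01140].

\bibitem{CWoLa} E.~M.~Metodiev, B.~Nachman and J.~Thaler, \emph{Classification without labels: Learning from mixed samples in high energy physics}, JHEP \textbf{10} (2017) 174 [arXiv:1708.02949].

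\bibitem{Topics} E.~M.~Metodiev and J.~Thaler, \emph{Jet topics: Disentangling quarks and gluons at colliders}, Phys.\ Rev.\ Lett.\ \textbf{120} (2018) 241602 [arXiv:1802.00008].

\bibitem{OpenData} P.~T.~Komiske, S.~Kryhin and J.~Thaler, \emph{Disentangling quarks and gluons in CMS open data}, Phys.\ Rev.\ D \textbf{106} (2022) 094021 [arXiv:2205.04459].

\bibitem{Simplex} G.~de la Fuente and J.~Thaler, \emph{Simplex demixing: Disentangling multiple light-flavor jets at colliders}, arXiv:2607.24921.

\bibitem{MultiCWoLa} R.~Bonnet-Guerrini, J.~Ioannou-Nikolaides, T.~Petersen and V.~Piuri, \emph{Multiclass classification without labels via posterior simplex geometry}, arXiv:2607.24943.

\bibitem{Roberts} M.~Roberts, P.~Mani, S.~Garg and Z.~C.~Lipton, \emph{Unsupervised learning under latent label shift}, arXiv:2207.13179.

\bibitem{deJuan} X.~de Juan, S.~Mazuelas, Y.~Zhu and C.~Scott, \emph{Estimation of the label-noise transition matrix with performance guarantees via selective classification}, arXiv:2609.39829.

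\bibitem{Lin} C.-H.~Lin, W.-K.~Ma, W.-C.~Li, C.-Y.~Chi and A.~Ambikapathi, \emph{Identifiability of the simplex volume minimization criterion for blind hyperspectral unmixing: The no-pure-pixel case}, IEEE Trans.\ Geosci.\ Remote Sens.\ \textbf{53} (2015) 5530.

\bibitem{AnchorFree} K.~Huang, X.~Fu and N.~D.~Sidiropoulos, \emph{Anchor-free correlated topic modeling: Identifiability and algorithm}, NeurIPS (2016).

\bibitem{Barbarino} G.~Barbarino, N.~Gillis and S.~Saha, \emph{Robustness of minimum-volume nonnegative matrix factorization under an expanded sufficiently scattered condition}, arXiv:2511.04291.

\bibitem{GeZou} R.~Ge and J.~Zou, \emph{Intersecting faces: Non-negative matrix factorization with new guarantees}, ICML (2015).

\bibitem{Abdolali} M.~Abdolali and N.~Gillis, \emph{Simplex-structured matrix factorization: Sparsity-based identifiability and provably correct algorithms}, SIAM J.\ Math.\ Data Sci.\ \textbf{3} (2021) 593.

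\bibitem{Chen} Y.~Chen, S.~He, Y.~Yang and F.~Liang, \emph{Learning topic models: Identifiability and finite-sample analysis}, arXiv:2110.04232.

\bibitem{LiGuoZeng} J.~Li, Y.~Guo and Z.~Zeng, \emph{Scalable minimum-volume simplex estimation with non-asymptotic analysis}, arXiv:2609.25576.

\bibitem{VolMin} X.~Li, T.~Liu, B.~Han, G.~Niu and M.~Sugiyama, \emph{Provably end-to-end label-noise learning without anchor points}, ICML (2021) [arXiv:2102.02400].

\bibitem{Demix} J.~Katz-Samuels, G.~Blanchard and C.~Scott, \emph{Decontamination of mutual contamination models}, J.\ Mach.\ Learn.\ Res.\ \textbf{20} (2019) [arXiv:1710.01167].

\bibitem{Kanamori} T.~Kanamori, Y.~Hirose and S.~Yamamoto, \emph{Identifiability and estimation for unlabeled finite mixtures under marginal independence}, arXiv:2606.07914.

\bibitem{BLS} G.~Blanchard, G.~Lee and C.~Scott, \emph{Semi-supervised novelty detection}, J.\ Mach.\ Learn.\ Res.\ \textbf{11} (2010) 2973.

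\bibitem{Scott} C.~Scott, \emph{A rate of convergence for mixture proportion estimation, with application to learning from noisy labels}, AISTATS (2015).

\bibitem{Garg} S.~Garg, Y.~Wu, A.~Smola, S.~Balakrishnan and Z.~C.~Lipton, \emph{Mixture proportion estimation and PU learning: A modern approach}, NeurIPS (2021).

\bibitem{Tukey} J.~W.~Tukey, \emph{Mathematics and the picturing of data}, Proc.\ Int.\ Congress of Mathematicians, vol.~2 (1975) 523.

\bibitem{BBL} S.~Boucheron, O.~Bousquet and G.~Lugosi, \emph{Theory of classification: A survey of some recent advances}, ESAIM Probab.\ Stat.\ \textbf{9} (2005) 323.

\bibitem{Tsybakov} A.~B.~Tsybakov, \emph{Introduction to Nonparametric Estimation}, Springer (2009).

\bibitem{Cutler} A.~Cutler and L.~Breiman, \emph{Archetypal analysis}, Technometrics \textbf{36} (1994) 338.

\bibitem{Larkoski} A.~J.~Larkoski and E.~M.~Metodiev, \emph{A theory of quark vs.\ gluon discrimination}, JHEP \textbf{10} (2019) 014 [arXiv:1906.01639].

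\end{thebibliography}

\end{document}
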